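\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The Levi Problem on $G$-Bundles]{A Short Solution of the Levi Problem on Strongly Pseudoconvex $G$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E40; 32W05; 32A36}
\begin{abstract}
Suppose that a strongly pseudoconvex manifold $M$ is a principal bundle over a compact base, with a unimodular Lie group $G$ acting holomorphically. Perez proved that the Bergman space of $M$ has infinite $G$-dimension if the action satisfies a local condition that he calls amenability. We give a short proof which does not need this condition. It rests on H\"ormander's estimate in $\mathbb C^n$, the polar decomposition of $\dbar$, and dominated convergence.
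\end{abstract}
\maketitle

%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%

\subsection{Setting and statement of the main theorem}
Let $\widetilde M$ be a complex manifold of dimension $n$ and $\rho$ a smooth real function on it. Put
\[M=\{\rho<0\},\qquad bM=\{\rho=0\},\qquad \bar M=M\cup bM,\]
and suppose that $bM$ is nonempty and that $d\rho\neq0$ on $bM$. One calls $M$ {\it strongly pseudoconvex} if the complex Hessian of $\rho$ is positive definite on each complex tangent space of $bM$.

Let a Lie group $G$ act smoothly on $\bar M$ from the right, holomorphically on $M$, so that $\bar M$ is a principal $G$-bundle over a compact manifold with boundary $X$. All $L^2$ spaces on $M$ refer to an invariant Hermitian metric that is smooth on $\bar M$. (Every smooth, positive, invariant measure is the volume of such a metric.) The {\it Bergman space} $L^2\mathcal O(M)$ consists of the holomorphic functions in $L^2(M)$. If $G$ is unimodular, this space has a von Neumann dimension $\dim_G$, whose definition is recalled in Section~\ref{inv}.

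\begin{theorem}\label{main}
Let $G\to\bar M\to X$ be a bundle as above, with $G$ unimodular and $M$ strongly pseudoconvex. Then
\[\dim_G L^2\mathcal O(M)=\infty.\]
\end{theorem}

This is the main theorem of Perez \cite[Theorem 1.1]{P2}, with its hypothesis of amenability removed. To our knowledge the unconditional statement is new. The proof also yields a function in $L^2\mathcal O(M)$ that is unbounded near every boundary point (Corollary~\ref{unbounded}).

\subsection{Compact case}
For trivial $G$ the result goes back to Grauert \cite{Gr}. The later work follows Kohn's proof \cite{FK}. There one cuts off a local holomorphic function with a singularity at a boundary point, and then corrects it by solving a $\dbar$-equation. The $\dbar$-Neumann Laplacian $\square$ is Fredholm on $(0,1)$-forms, so there are only finitely many obstructions. The correction is smooth up to the boundary, so it cannot cancel the singularity.

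\subsection{Coverings}
Gromov, Henkin and Shubin \cite{GHS} carried this scheme over to discrete $G$. The obstructions now form a space of finite $G$-dimension. The translates of $N$ singular functions span a space of $G$-dimension $N$, so for large $N$ some combination of them can be corrected.

\subsection{$G$-bundles}
When $\dim G>0$, sums of translates become convolutions, and a convolution may erase the singularity. Amenability \cite[Definition 4.5]{P2} is essentially the assumption that this does not happen for a suitable negative power, or the logarithm, of a Levi polynomial. Besides this assumption, the proof in \cite{P2} uses boundary regularity for $\square$ in all Sobolev norms, the $G$-Fredholm theorem of \cite{P1}, a Paley--Wiener theorem adapted from \cite{AL}, and a construction of large invariant spaces of smooth forms.

We use none of these. Instead we estimate the orthogonal projection $P$ of $L^2(M)$ onto $L^2\mathcal O(M)$. With $R_t$ denoting translation by $t\in G$, we find finitely many functions $g_j\in L^2(M)$ such that
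\begin{equation}\label{key}
\|u-Pu\|^2\le\|\dbar u\|^2+\sum_{j=1}^N\int_G|\langle u,R_tg_j\rangle|^2\,dt\qquad(u\in\Dom\dbar).
\end{equation}
Along a sequence of almost holomorphic unit vectors $u_k$ concentrating at a boundary point, the right side tends to zero by dominated convergence. Hence $\|Pu_k\|\to1$. If the $G$-dimension were finite, we would have $\|Pu_k\|\to0$. No singular function appears in this argument, and the $\dbar$-equation is solved only in coordinate charts.

\subsection{Examples}
The action of $\mathbb R$ on a horizontal strip in $\mathbb C$ is given in \cite[\S4.1]{P2} as an example that is not amenable. Theorem~\ref{main} covers it, along with every other case in which the orbits are open in $bM$. Unimodularity, on the other hand, cannot be dropped: \cite{GHS} contains a strongly pseudoconvex bundle over an interval, with nonunimodular group, whose Bergman space is zero.

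\subsection{Other results and sources of the method}
Della Sala and Perez obtained the conclusion of Theorem~\ref{main} for certain thickened Grauert tubes \cite{DP1}, and then whenever some orbit in $bM$ is complex tangential \cite{DP2}. Both papers proceed by verifying amenability and rely on \cite{P2}. For coverings, \cite{GHS} has been extended by other methods in \cite{Br, MTC}.

The individual devices used below are known. Lemma~\ref{HS} is the Hilbert--Schmidt computation in \cite[Corollary 2.3]{P2}, which follows \cite{AL}. Lemma~\ref{local} is a classical kind of compactness statement, and we prove it with bounded weights of large Hessian, as in Catlin \cite{C}; see also \cite{FS}. Patching local solution operators is standard, {\it cf.} \cite{HL}. The reduction to the translates of finitely many test forms in Lemma~\ref{forms} is close in spirit to \cite[Proposition 1.5]{GHS} and \cite[\S4]{P3}. Matching functions with forms away from the kernel of $\dbar$ is a familiar idea from index theory, {\it cf.} \cite{A}. Powers of a local peak function are a standard tool for localizing the Bergman kernel, {\it cf.} \cite[\S3.5]{H1}. Our contribution is the inequality \eqref{key} and its use. All the lemmas are proved in full.

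Section 2 collects what we need about the group, and Section 3 solves $\dbar$ in a chart. Section 4 proves \eqref{key}. Section 5 constructs the sequence $(u_k)$, and Section 6 completes the proof.

%%%%%%%%%%%%%%
\section{Invariant Subspaces}\label{inv}
%%%%%%%%%%%%%%

From now on the hypotheses of Theorem~\ref{main} are in force. Fix a Haar measure $dt$ on $G$, and write $|W|$ for the measure of $W\subset G$. By unimodularity, $dt$ is invariant under left and right translations and under $t\mapsto t^{-1}$. Let $R_t$ be the pullback of functions or forms by $z\mapsto zt$. It is unitary on $L^2$ and commutes with $\dbar$. We write $\|\cdot\|_E$ for the $L^2$ norm over a set $E$.

Piecing together finitely many local sections gives a Borel section $\sigma:X\to\bar M$ with relatively compact image. The map $(s,x)\mapsto\sigma(x)s$ identifies $\bar M$ with $G\times X$, and the volume with a product measure $ds\,dx$. A {\it box} is a set $K=W\times X$ with $W\subset G$ compact. Boxes are relatively compact in $\bar M$. Since the action is proper, every compact subset of $\bar M$ lies in a box. For any square-integrable function or form $v$, Fubini's theorem gives
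\begin{equation}\label{avg}
\int_G\|R_tv\|_K^2\,dt=\int_W\int_X\int_G|v(st,x)|^2\,dt\,dx\,ds=|W|\,\|v\|^2.
\end{equation}

The bounded operators on $L^2(G)$ commuting with right translations form a von Neumann algebra with a normal trace $\tr_G$; see \cite[\S7.2]{Pe}. If $A$ has integral kernel $h(ts^{-1})$ with $h\in L^2(G)$, then $\tr_G(A^*A)=\|h\|^2$. Otherwise $\tr_G(A^*A)=\infty$. Now let $\Pi$ be the orthogonal projection onto a closed invariant subspace $\mathcal H$ of $L^2(M)=L^2(G)\otimes L^2(X)$. An orthonormal basis of $L^2(X)$ represents $\Pi$ as a matrix $[\Pi_{kl}]$ over this algebra, and by definition
\[\dim_G\mathcal H=\sum_l\tr_G(\Pi_{ll}).\]

\begin{lemma}\label{HS}
If $\dim_G\mathcal H<\infty$, then $\Pi\,{\bf 1}_K$ is a Hilbert--Schmidt operator for every box $K=W\times X$.
\end{lemma}

\begin{proof}
Since $\Pi=\Pi^*\Pi$, normality gives $\dim_G\mathcal H=\sum_{kl}\tr_G(\Pi_{kl}^*\Pi_{kl})$. So $\Pi_{kl}$ has a kernel $h_{kl}(ts^{-1})$, where $\sum_{kl}\|h_{kl}\|^2=\dim_G\mathcal H$. The entries of $\Pi\,{\bf 1}_K$ have kernels $h_{kl}(ts^{-1}){\bf 1}_W(s)$. The squares of their norms in $L^2(G\times G)$ add up to $|W|\dim_G\mathcal H$.
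\end{proof}

%%%%%%%%%%%%%%
\section{Local Solution Operators}\label{loc}
%%%%%%%%%%%%%%

The group plays no part in this section. Throughout the paper $\dbar$ is taken in the sense of distributions, and a form $v$ is called {\it closed} if $\dbar v=0$. We quote H\"ormander's estimate.

\begin{theorem}[{\cite[Lemma 4.4.1]{H2}}]\label{hor}
Let $\Omega\subset\mathbb C^n$ be open and pseudoconvex. Let $\varphi\in C^2(\Omega)$ be real, with $i\partial\dbar\varphi\ge c\,i\partial\dbar|z|^2$ for a positive continuous function $c$. If $v$ is a closed $(0,1)$-form in $L^2(\Omega,e^{-\varphi})$, then $\dbar s=v$ has a solution with
\[\int_\Omega|s|^2e^{-\varphi}\le2\int_\Omega c^{-1}|v|^2e^{-\varphi},\]
provided the right side is finite.
\end{theorem}

Given $p\in\bar M$, we choose holomorphic coordinates on $\widetilde M$, centered at $p$ and defined near the closure of the unit ball $B$, and a smooth function $r$ such that
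\begin{equation}\label{chart}
\Omega:=B\cap M=\{z\in B\mid r(z)<0\},\qquad i\partial\dbar r\ge i\partial\dbar|z|^2\ \text{ on }\bar B.
\end{equation}
If $p\in M$, take $\bar B\subset M$ and $r=|z|^2-1$. If $p\in bM$, strong pseudoconvexity makes $e^{\lambda\rho}-1$ strictly plurisubharmonic near $p$ for large $\lambda$. Dilate the coordinates and let $r$ be a large multiple of this function.

\begin{lemma}\label{local}
There is a compact operator $S:L^2(\Omega,\Lambda^{0,1})\to L^2(\Omega)$ such that $\dbar Sv=v$ whenever $v$ is closed.
\end{lemma}

\begin{proof}
We may use Euclidean norms, since on $\Omega$ they are equivalent to the invariant ones. Put $r_0=|z|^2-1$. The set $\Omega$ is pseudoconvex, because $-\log(-r)-\log(-r_0)$ is a plurisubharmonic exhaustion. For each $m\ge1$, Theorem~\ref{hor} applies with
\[\varphi=|z|^2+e^{mr}+e^{mr_0},\qquad c=1+me^{mr}+me^{mr_0}.\]
Here $0\le\varphi\le3$ and $c\ge1$ on $\Omega$. Moreover $c\ge m/e$ outside the compact set $E_m=\{z\in\Omega\mid \max(r,r_0)\le-1/m\}$.

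For closed $v$, let $Sv$ be the solution of $\dbar s=v$ of least unweighted norm, and let $S$ vanish on the orthogonal complement of the closed forms. Then $S$ is linear, bounded and independent of $m$, and
\begin{equation}\label{small}
\|Sv\|^2\le\frac{2e^4}{m}\|v\|^2\qquad\text{if $v$ is closed and vanishes on $E_m$.}
\end{equation}

Let $v_k$ be closed forms of norm at most one that tend weakly to zero. We must show that $s_k=Sv_k$, which tends weakly to zero, does so in norm. For $\zeta\in C_c^\infty(\Omega)$, both $\zeta s_k$ and $\dbar(\zeta s_k)$ are bounded in $L^2$. By Plancherel's theorem $\zeta s_k$ is bounded in $H^1$, so Rellich's theorem gives $s_k\to0$ in $L^2_{\rm loc}(\Omega)$.

Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $E_m$. The closed forms
\[w_k=\dbar\big((1-\eta)s_k\big)=(1-\eta)v_k-s_k\dbar\eta\]
vanish on $E_m$, and $\limsup\|w_k\|\le1$. The function $\eta s_k+Sw_k$ also solves $\dbar s=v_k$. By minimality and \eqref{small},
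\[\limsup_k\|s_k\|\le\limsup_k\big(\|\eta s_k\|+\|Sw_k\|\big)\le(2e^4/m)^{1/2}.\]
Since $m$ is arbitrary, $\|s_k\|\to0$.
\end{proof}

%%%%%%%%%%%%%%
\section{An Estimate for the Bergman Projection}
%%%%%%%%%%%%%%

Consider $\dbar:L^2(M)\to L^2(M,\Lambda^{0,1})$ on its maximal domain, which consists of all $u\in L^2(M)$ with $\dbar u$ square-integrable. This operator is closed and densely defined, and its kernel is $L^2\mathcal O(M)$. Both it and its Hilbert space adjoint $\dbar^*$ commute with the unitary operators $R_t$.

\subsection{Forms}
We first patch the local operators and average over $G$.

\begin{lemma}\label{forms}
There are $\omega_1,\dots,\omega_N\in L^2(M,\Lambda^{0,1})$ such that every closed form $v\in\Dom\dbar^*$ satisfies
\[\|v\|^2\le\|\dbar^*v\|^2+\sum_{j=1}^N\int_G|\langle R_tv,\omega_j\rangle|^2\,dt.\]
\end{lemma}

\begin{proof}
Fix a box $K_0=W_0\times X$ with $|W_0|>0$. Cover its closure by finitely many balls $B_i$ as in \eqref{chart}, and let $S_i$ be the operator of Lemma~\ref{local} on $\Omega_i=B_i\cap M$. Choose $0\le\chi_i\in C_c^\infty(B_i)$ with $\chi=\sum\chi_i\ge1$ on $K_0$. Let $K=W\times X$ be a box containing every $B_i\cap\bar M$, and put $\epsilon=|W_0|/(3|W|)$. The operators
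\[A_0v=\sum_i\chi_i\,S_i(v|_{\Omega_i}),\qquad A_1v=\sum_iS_i(v|_{\Omega_i})\,\dbar\chi_i\]
are compact on $L^2(K,\Lambda^{0,1})$, and their values vanish outside $K$.

If $v$ is closed, then $A_0v\in\Dom\dbar$ and $\dbar A_0v=\chi v+A_1v$. If also $v\in\Dom\dbar^*$, it follows that
\begin{align*}
\|v\|_{K_0}^2\le\langle\chi v,v\rangle&=\langle A_0v,\dbar^*v\rangle-\langle A_1v,v\rangle\\
&\le\epsilon\|\dbar^*v\|_K^2+\epsilon\|v\|_K^2+\frac1{4\epsilon}\big(\|A_0v\|^2+\|A_1v\|^2\big).
\end{align*}
The last term is the quadratic form of a compact nonnegative operator on $L^2(K,\Lambda^{0,1})$. This operator has finitely many eigenvalues $\lambda_1,\dots,\lambda_N$ greater than $\epsilon$, counted with multiplicity. Let $e_1,\dots,e_N$ be corresponding orthonormal eigenforms, extended by zero to $M$. Then
\[\|v\|_{K_0}^2\le\epsilon\|\dbar^*v\|_K^2+2\epsilon\|v\|_K^2+\sum_j\lambda_j|\langle v,e_j\rangle|^2.\]
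Apply this to $R_tv$ and integrate over $t\in G$. By \eqref{avg},
\[|W_0|\,\|v\|^2\le\frac{|W_0|}3\big(\|\dbar^*v\|^2+2\|v\|^2\big)+\sum_j\lambda_j\int_G|\langle R_tv,e_j\rangle|^2\,dt.\]
This is the assertion, with $\omega_j=(3\lambda_j/|W_0|)^{1/2}e_j$.
\end{proof}

\subsection{Functions}
The image of $\dbar$ need not be closed, so we pass from forms to functions by the polar decomposition \cite[Theorem VIII.32]{RS}. It states that there is a unique factorization $\dbar=UD$ with the following properties. The operator $D$ is self-adjoint and nonnegative, with the same domain and kernel as $\dbar$. The operator $U$ is a partial isometry with initial space $(\ker\dbar)^\perp$ and final space $\overline{{\rm im}\,\dbar}$. In particular $U^*U=1-P$ and $U^*UD=D$. By uniqueness, $U$ commutes with every $R_t$.

\begin{lemma}\label{functions}
The inequality \eqref{key} holds with $g_j=U^*\omega_j$.
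\end{lemma}

\begin{proof}
Let $u\in\Dom\dbar$ and put $v=Uu$. This form is closed, since it lies in $\overline{{\rm im}\,\dbar}$. For all $w\in\Dom\dbar$,
\[\langle\dbar w,v\rangle=\langle U^*UDw,u\rangle=\langle w,Du\rangle,\]
so $v\in\Dom\dbar^*$ and $\dbar^*v=Du$. We therefore have
\[\|v\|=\|u-Pu\|,\qquad\|\dbar^*v\|=\|\dbar u\|,\qquad\langle R_tv,\omega_j\rangle=\langle u,R_{t^{-1}}g_j\rangle.\]
Insert these in Lemma~\ref{forms} and substitute $t\mapsto t^{-1}$, which preserves $dt$ because $G$ is unimodular.
\end{proof}

%%%%%%%%%%%%%%
\section{Exponentials of Levi's Function}
%%%%%%%%%%%%%%

\begin{lemma}\label{peak}
For each $p\in bM$ there are unit vectors $u_k\in\Dom\dbar$, all supported in one box, such that $\|\dbar u_k\|\to0$ and $\|u_k\|_{M\setminus V}\to0$ for every neighborhood $V$ of $p$. They tend weakly to zero.
\end{lemma}

\begin{proof}
In the chart \eqref{chart} at $p$, let
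\[f(z)=\sum_j\frac{\partial r}{\partial z_j}(0)\,z_j+\frac12\sum_{j,l}\frac{\partial^2r}{\partial z_j\partial z_l}(0)\,z_jz_l\]
be the Levi polynomial. Taylor's formula gives $r\ge2\,\mathfrak{Re}\,f+|z|^2-O(|z|^3)$. As $r<0$ on $\Omega$, there is a $\delta\in(0,1)$ with
\[2\,\mathfrak{Re}\,f(z)\le-|z|^2/2\qquad(z\in\Omega,\ |z|<\delta).\]
Choose a smooth $\chi$, compactly supported in $\{|z|<\delta\}$ and equal to $1$ near $0$. On $M$, put $c_k=\|\chi e^{kf}\|$ and $u_k=\chi e^{kf}/c_k$.

Let $0<a<\delta$. Since $f(0)=0$, the part of $\Omega$ where $\chi=1$ and $2\,\mathfrak{Re}\,f>-a^2/4$ has volume $\mu_a>0$. Hence $c_k^2\ge\mu_ae^{-ka^2/4}$, and
\[|e^{kf(z)}/c_k|^2\le\mu_a^{-1}e^{-ka^2/4}\qquad(z\in\Omega,\ a\le|z|<\delta).\]
The right side tends to zero for each $a$, so $\|u_k\|_{M\setminus V}\to0$. Because $\dbar\chi$ vanishes near $0$, the forms $\dbar u_k=(e^{kf}/c_k)\dbar\chi$ tend to zero as well. Finally, for $g\in L^2(M)$ we have $\limsup|\langle u_k,g\rangle|\le\|g\|_{V\cap M}$, which tends to zero as $V$ shrinks to $p$.
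\end{proof}

%%%%%%%%%%%%%%
\section{Main Theorem}
%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(u_k)$ from Lemma~\ref{peak}, supported in a box $K$, and $g_1,\dots,g_N$ from Lemma~\ref{functions}. For each $t\in G$, weak convergence gives $\langle u_k,R_tg_j\rangle\to0$. Also
\[|\langle u_k,R_tg_j\rangle|^2\le\|R_tg_j\|_K^2,\]
and the right side is integrable over $G$ by \eqref{avg}. By dominated convergence, the integrals in \eqref{key} tend to zero for $u=u_k$. So does $\|\dbar u_k\|$, and therefore
\begin{equation}\label{close}
\|u_k-Pu_k\|\longrightarrow0.
\end{equation}
Thus $\|P\,{\bf 1}_Ku_k\|=\|Pu_k\|\to1$, although $u_k\to0$ weakly. It follows that $P\,{\bf 1}_K$ is not compact. By Lemma~\ref{HS}, $\dim_GL^2\mathcal O(M)=\infty$.
\end{proof}

The same sequence strengthens the nonextension statement of \cite[Corollary 5.4]{P2}.

\begin{corollary}\label{unbounded}
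There is a function in $L^2\mathcal O(M)$ that is unbounded in every neighborhood of every point of $bM$.
\end{corollary}

\begin{proof}
Let $V\subset\bar M$ be an open set containing a point $p\in bM$, and take $(u_k)$ concentrating at $p$. By \eqref{close}, $\|Pu_k\|_{V'}\to1$ for every neighborhood $V'\subset V$ of $p$, however small its volume. Hence $\sup_{V\cap M}|Pu_k|\to\infty$, while $\|Pu_k\|\le1$. So the evaluations at points of $V\cap M$ form an unbounded family of continuous functionals on $L^2\mathcal O(M)$. By the Banach--Steinhaus theorem, the functions unbounded on $V\cap M$ form a dense $G_\delta$ subset of $L^2\mathcal O(M)$. Now let $V$ run through those members of a countable base of $\bar M$ that meet $bM$, and apply Baire's theorem.
\end{proof}

\end{document}
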